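\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Comparison of the Bergman and Szeg\H{o} kernels]{Optimal exponents in the comparison of the Bergman and Szeg\H{o} kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded pseudoconvex domain in $\C^n$, $n\ge2$, with $C^2$ boundary, the Szeg\H{o} kernel is shown to be comparable to the integral of the Bergman kernel along the inner normal. This proves Ohsawa's conjecture that the Szeg\H{o} kernel is at least a constant multiple of $1/\delta$, where $\delta$ is the boundary distance. Up to constants, the quotient of the two kernels lies between $\delta|\log\delta|^{-1}$ and $\delta|\log\delta|^p$ for every $p>n-2$. The upper bound fails for $p<n-2$, even on smooth domains with a plurisubharmonic defining function.

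\bigskip

\noindent{\sc Mathematics Subject Classification} (2020): 32A25, 32W05, 32U35.

\smallskip

\noindent{\sc Keywords}: Bergman kernel, Szeg\H{o} kernel, $\dbar$-operator, pluricomplex Green function, analytic disc, holonomy.
\end{abstract}

\maketitle

\section{Introduction}

A smoothly bounded domain $\Omega\subset\C^n$ carries two classical reproducing kernels: the Bergman kernel $K$, defined by the volume measure, and the Szeg\H{o} kernel $S$, defined by the surface measure. Stein asked how they are related \cite[p.~20]{Stein}. We consider their diagonal values, written $K(z)$ and $S(z)$, and denote the distance to $b\Omega$ by $\delta(z)$.

For smooth strictly pseudoconvex domains, the expansions of Fefferman \cite{Fe} and Boutet de Monvel and Sj\"ostrand \cite{BS} show that $S/K$ is comparable to $\delta$. Chen and Fu \cite{CF} obtained the same conclusion for convex domains. For an arbitrary bounded pseudoconvex domain with $C^2$ boundary they proved that
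\[
S/K\le C\delta|\log\delta|^{p}\qquad\text{for every } p>n,
\]
and they gave a logarithmic lower bound under an additional hypothesis, called $\delta$-regularity. Xing \cite{Xing} recently removed this hypothesis, proving that $S/K\ge c\,\delta|\log\delta|^{p}$ for every $p<-1$. Examples in the same paper show that $K/S$ need not be $O(\delta^{-1}H(|\log\delta|))$ for any prescribed nondecreasing $H(s)=o(s)$. This left open the endpoint $p=-1$, and also whether any logarithm is needed in the upper bound.

Our main result determines the exponents on both sides.

\begin{theorem}\label{th:main}
Let $\Omega\subset\subset\C^n$, $n\ge2$, be a pseudoconvex domain with $C^2$ boundary. There are constants $c,C>0$ such that the following hold for $z$ near $b\Omega$.
\begin{enumerate}
\item $\displaystyle \frac{S(z)}{K(z)}\le C\,\delta(z)\,|\log\delta(z)|^{n-2}\,\big(\log|\log\delta(z)|\big)^{4n+8}$.
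\smallskip
\item $\displaystyle \frac{S(z)}{K(z)}\ge c\,\delta(z)\,|\log\delta(z)|^{-1}$.
\end{enumerate}
\end{theorem}

The second part is best possible by Xing's examples. The exponent $n-2$ in the first part is also best possible. For $n=2$ the ball shows this. For $n\ge3$ we have:

\begin{theorem}\label{th:example}
Let $n\ge3$ and let $\omega$ be a positive function with $\omega(t)\to\infty$ as $t\to0^+$. There exist a $C^\infty$-smooth bounded domain in $\C^n$ with a plurisubharmonic defining function, and points $z^k$ tending to its boundary, such that
\[
\frac{S(z^k)}{K(z^k)}\ge\frac{\delta(z^k)}{\omega(\delta(z^k))}\left(\frac{|\log\delta(z^k)|}{\log|\log\delta(z^k)|}\right)^{n-2}.
\]
\end{theorem}

Although $S$ is thus not comparable to $\delta K$, the two kernels satisfy a relation with no logarithmic loss.

\begin{theorem}\label{th:integral}
Let $\Omega\subset\subset\C^n$ be a pseudoconvex domain with $C^2$ boundary. For every sufficiently small $t_0>0$ there is a constant $C$ such that
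\[
C^{-1}\int_0^{t_0}K(z+t\nu)\,dt\le S(z)\le C\int_0^{t_0}K(z+t\nu)\,dt
\]
whenever $\delta(z)<t_0$ and $\nu$ is a unit vector making an angle of at most $\pi/3$ with the inner normal at the boundary point nearest to $z$.
\end{theorem}

The Ohsawa--Takegoshi theorem \cite{OT} gives $K\ge c\,\delta^{-2}$. Ohsawa conjectured the corresponding estimate for $S$; see the final remark of \cite{CF}, \cite[Problem~2]{WX}, and \cite{Xing}. It was proved for convex domains in \cite{CF}, and with a loss of $|\log\delta|^{1+\eps}$ in \cite{Xing}. Since $\delta(z+t\nu)\le\delta(z)+t$, Theorem~\ref{th:integral} settles it.

\begin{corollary}
On every bounded pseudoconvex domain with $C^2$ boundary, $S(z)\ge c/\delta(z)$ near the boundary, for some $c>0$.
\end{corollary}

We do not know whether a power of $\log|\log\delta|$ is needed in Theorem~\ref{th:main}~(1). In particular, we do not decide whether $S\le C\delta K$ always holds in $\C^2$.

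The proof of Theorem~\ref{th:integral} combines H\"ormander's estimate with a smoothing iteration. The use of a large weight $\lambda|z|^2$ to absorb commutators goes back to Kohn \cite{Kohn}, and Sobolev estimates of this kind are also the basis of \cite{Xing}. For the upper bound we follow Chen and Fu in estimating the mass of a Hardy function on a sublevel set of the pluricomplex Green function, and we use B\l ocki's integration by parts \cite{Bl93}. Chen and Xiong \cite{CX} estimate such masses by capacity and volume. Our gain of two logarithms comes from working on two-dimensional slices. There a small Levi form produces large analytic discs, while a large Levi form produces holonomy that forces the Green function to be small. The monotonicity of this holonomy is familiar from the theory of confoliations \cite{ET}.

Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:integral} contains the proof of Theorem~\ref{th:integral}. The two parts of Theorem~\ref{th:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. The example is constructed in Section~\ref{sec:example}.

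\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ denotes comparability up to such constants. We put $d^c=i(\dbar-\partial)$ and write $\D$ for the unit disc. For holomorphic $f$, let $\|f\|_{b\Omega}$ be its norm in the Hardy space $H^2(\Omega)$. Then
\[
K_\Omega(z)=\sup\{|f(z)|^2:\|f\|_{L^2(\Omega)}\le1\},\qquad S_\Omega(z)=\sup\{|f(z)|^2:\|f\|_{b\Omega}\le1\}.
\]
When $b\Omega$ is $C^2$, the Poisson representation and Green's formula give the standard estimates (cf.\ \cite{Stein})
\begin{equation}\label{eq:LP}
\|f\|_{b\Omega}^2\asymp\int_\Omega\big(|f|^2+\delta|\nabla f|^2\big)\,dV,\qquad
\int_{\{\delta<t\}}|f|^2\,dV\le Ct\,\|f\|_{b\Omega}^2 .
\end{equation}

Let $D$ be a bounded pseudoconvex domain and let $\psi$ be plurisubharmonic with $dd^c\psi\ge\gamma\,dd^c|z|^2$, where $\gamma>0$ is continuous. By H\"ormander's theorem \cite[Lemma~4.4.1]{Ho}, for a $\dbar$-closed $(0,1)$-form $e$ we can solve $\dbar v=e$ with
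\begin{equation}\label{eq:H}
\int_D|v|^2e^{-\psi}\,dV\le2\int_D\gamma^{-1}|e|^2e^{-\psi}\,dV .
\end{equation}

Let $g_D(\cdot,w)$ be the pluricomplex Green function of $D$. If $D$ is hyperconvex, then $g_D(\cdot,w)$ is continuous off $w$, tends to $0$ at $bD$, and has Monge--Amp\`ere measure $(2\pi)^n$ times the point mass at $w$ \cite{De}. Bounded pseudoconvex domains with $C^2$ boundary are hyperconvex \cite{DF}.

\begin{lemma}\label{lm:loc}
Let $D\subset\C^n$ be a bounded pseudoconvex domain, $w\in D$, and $0<r\le\operatorname{diam}D$. With $C$ depending only on $n$,
\[
K_{\{g_D(\cdot,w)<-1\}}(w)\le CK_D(w),\qquad K_{D\cap B(w,r)}(w)\le C\Big(\frac{\operatorname{diam}D}{r}\Big)^{2n+2}K_D(w).
\]
\end{lemma}

\begin{proof}
The first inequality is due to Chen \cite[Lemma~4.2]{Ch} and Herbort \cite[Proposition~3.6]{He}. For the second, let $f$ be holomorphic on $D\cap B(w,r)$, and let $\chi$ be a standard cut-off function for $B(w,r)$, equal to $1$ on $B(w,r/2)$. Apply \eqref{eq:H} to $e=f\dbar\chi$ with $\psi=2n\log|z-w|+\log(r^2+|z-w|^2)$. The function $\chi f-v$ is holomorphic on $D$, equals $f(w)$ at $w$, and satisfies the required norm bound.
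\end{proof}

We use the following consequence of B\l ocki's estimate \cite[Theorem~5.2]{Bl05}; see \cite[Theorem~4.1]{CF}.

\begin{theorem}\label{th:blocki}
If $\Omega\subset\subset\C^n$ is pseudoconvex with $C^2$ boundary, there is $N_0\ge n$ such that, for $w$ near $b\Omega$,
\[
\{g_\Omega(\cdot,w)<-1\}\subset\{\delta\le\delta(w)|\log\delta(w)|^{N_0}\}.
\]
\end{theorem}

Finally, we need two exponential integrability estimates. Let $\Pi_0$ be a compact subset of a domain $\Pi\subset\C^n$. There are constants $c,C$ such that
\begin{equation}\label{eq:skoda}
\int_{\Pi_0}e^{-cu}\,dV\le C
\end{equation}
for all plurisubharmonic $u\le0$ on $\Pi$ with $\sup_{\Pi_0}u\ge-1$. This is the usual uniform version of \cite[Proposition~4.4.5]{Ho}. Next, let $Y\in C(\overline\D)$ vanish on $b\D$, with $\Delta Y\in L^2(\D)$ and $\|\Delta Y\|_1\le M$. Green's representation, together with the inequalities of Jensen and Minkowski, gives (cf.\ \cite{BM})
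\begin{equation}\label{eq:BM}
\int_\D e^{|Y|/M}\,dA\le C,\qquad\|\nabla Y\|_{3/2}\le CM,\qquad\int_{b\D}|\partial_\rho Y|\,d\theta\le M .
\end{equation}

\section{Weighted $L^2$-estimates and the integral comparison}\label{sec:integral}

We prove Theorem~\ref{th:integral} at a point $w$ with direction $\nu$. There are $r_0,c_0>0$, depending only on $\Omega$, such that
\begin{equation}\label{eq:cone}
B(z+t\nu,c_0t)\subset\Omega\qquad\text{for }z\in\Omega\cap B(w,4r_0),\ 0<t<r_0 .
\end{equation}
We assume $t_0\le r_0/10$.

\subsection*{The upper estimate}
Let $f\in H^2(\Omega)$ and $D=\Omega\cap B(w,r_0)$. For $0<t<t_0$, Lemma~\ref{lm:loc} gives $K_D(w+t\nu)\le CK(w+t\nu)$. Applying this to the holomorphic function $\partial_\nu f(\cdot+t\nu)$ on $D$, we get
\[
|\partial_\nu f(w+2t\nu)|^2\le CK(w+t\nu)\int_D|\nabla f(z+t\nu)|^2\,dV .
\]
By \eqref{eq:cone}, Fubini's theorem and \eqref{eq:LP},
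\[
\int_0^{t_0}\!\!\int_D|\nabla f(z+t\nu)|^2\,dV\,dt\le C\int_\Omega\delta|\nabla f|^2\,dV\le C\|f\|_{b\Omega}^2 .
\]
The Schwarz inequality now yields
\[
|f(w)-f(w+2t_0\nu)|^2\le C\|f\|_{b\Omega}^2\int_0^{t_0}K(w+t\nu)\,dt .
\]
Since $|f(w+2t_0\nu)|\le C\|f\|_{b\Omega}$ and $K\ge1/\operatorname{vol}(\Omega)$, the upper estimate follows.

\subsection*{The lower estimate}
Choose a finite smooth partition of unity $\{\chi_\alpha\}$ on $\overline\Omega$ and unit vectors $\nu_\alpha$ such that, after decreasing $c_0$, the inclusion in \eqref{eq:cone} holds with $\nu_\alpha$ for $z\in\Omega\cap\operatorname{supp}\chi_\alpha$ and $0<t\le t_0$. We arrange that $\chi_1=1$ on $B(w,2r_0)$ and $\nu_1=\nu$, with all bounds uniform in $w$. Let $\kappa$ be a radial mollifier supported in $B(0,c_0/2)$, with $c_0\le 1$. Put
\[
u_{\alpha,t}(z)=\int u(z+t\nu_\alpha+t\zeta)\kappa(\zeta)\,dV(\zeta),\quad R_tu=\sum_\alpha\chi_\alpha u_{\alpha,t},\quad Q_tu=\sum_\alpha u_{\alpha,t}\dbar\chi_\alpha .
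\]
Let $R_t$ act on forms coefficientwise. Then $\dbar R_tu=R_t\dbar u+Q_tu$.

Let $\|\cdot\|$ be the norm of $L^2(\Omega,e^{-\lambda|z|^2})$, with $\lambda\ge1$ to be chosen. If $t\le1/\lambda$, a translation of length at most $2t$ changes the weight by a bounded factor. Hence, with $C$ independent of $\lambda$,
\begin{equation}\label{eq:R}
\begin{gathered}
\|R_tu\|+t\|\nabla R_tu\|+\|Q_tu\|+t\|\nabla Q_tu\|\le C\|u\|,\\
\|e-R_te\|+t\|\nabla(e-R_te)\|\le Ct\|\nabla e\| .
\end{gathered}
\end{equation}

Let $0<q<1/2$, $\lambda=q^{-2}$, $t_0\le1/\lambda$, and $t\in[qt_0,t_0]$. For $j\ge0$ put
\[
\tau_j=q^jt,\qquad w_j=w+\tau_j\nu,\qquad a_j=\tau_jK(w_j)^{1/2},\qquad\Sigma=\sum_j\tau_jK(w_j)=\sum_j\frac{a_j^2}{\tau_j}.
\]
Let $f_j$ be holomorphic with $\|f_j\|_{L^2(\Omega)}=1$ and $f_j(w_j)=K(w_j)^{1/2}$.

Starting from $e_0=0$, we construct $\dbar$-closed forms $e_j\in W^1(\Omega)$ that vanish on $B(w,r_0)$. Given $e_j$, apply \eqref{eq:H} with $\psi=\lambda|z|^2+2n\log|z-w_j|$. We obtain $v_j$ with
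\[
\dbar v_j=e_j,\qquad v_j(w_j)=0,\qquad\|v_j\|\le C\lambda^{-1/2}\|e_j\|=Cq\|e_j\| .
\]
Set $u_j=a_jf_j+v_j$, $V_j=R_{\tau_j}u_j$, and
\[
e_{j+1}=e_j-\dbar V_j=(e_j-R_{\tau_j}e_j)-Q_{\tau_j}u_j .
\]
By induction, $e_{j+1}$ vanishes on the ball about $w$ of radius $2r_0-2\sum_{l\le j}\tau_l>r_0$, so the construction continues.

Let $M_j=\|e_j\|+q^{-1}\tau_j\|\nabla e_j\|$. By \eqref{eq:R}, $M_{j+1}\le CqM_j+Ca_j$, with $C$ independent of $q$. Fix $q$ so that $Cq\le q^{1/2}/2$; constants may depend on $q$ from now on. Then
\[
\tau_{j+1}^{-1/2}M_{j+1}\le\tfrac12\tau_j^{-1/2}M_j+C\tau_j^{-1/2}a_j ,
\]
so $\sum M_j^2/\tau_j\le C\Sigma$. Consequently $b_j=\|V_j\|+\tau_j\|\nabla V_j\|$ satisfies $\sum b_j^2/\tau_j\le C\Sigma$.

The series $F=\sum V_j$ converges in $L^2$, and $F$ is holomorphic because $\dbar\sum_{j<k}V_j=-e_k\to0$. Each $V_j$ is holomorphic near $w$, on a neighborhood independent of $j$. The mean value property gives $V_j(w)=u_j(w_j)=\tau_jK(w_j)$. Hence $F(w)=\Sigma$.

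On $\{\delta>\tau_k\}$, the function $F$ equals its mollification at scale $\tau_k$. Let the gradient fall on $V_j$ when $j\le k$ and on the mollifier when $j>k$. This gives
\[
\tau_k^{1/2}\|\nabla F\|_{L^2(\{\delta>\tau_k\})}\le C\sum_jq^{|j-k|/2}\,\tau_j^{-1/2}b_j .
\]
Squaring and summing over $k$, we find $\int_\Omega\delta|\nabla F|^2\,dV\le C\Sigma$. By \eqref{eq:LP}, $\|F\|_{b\Omega}^2\le C\Sigma$, and therefore
\[
S(w)\ge c\,\Sigma=c\sum_{j\ge0}q^jt\,K(w+q^jt\nu).
\]
Integration over $t\in[qt_0,t_0]$ against $dt/t$ completes the proof of Theorem~\ref{th:integral}.

\section{Upper bound estimates}\label{sec:upper}

In this section we prove Theorem~\ref{th:main}~(1). Fix $w$ close to $b\Omega$ and put
\[
\delta_0=\delta(w),\quad L=|\log\delta_0|,\quad\Lambda=\log L,\quad\eps=\Lambda^{-2},\quad T_0=\delta_0L^{n-2}\Lambda^{2n+6}.
\]
Constants do not depend on $w$, and $L$ is as large as needed.

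Choose unitary coordinates $z=(z',z_n)$, with $z'=(z_1,z'')$ and $z_n=x+is$, so that the boundary point nearest to $w$ is $0$ and $w=(0,\delta_0)$. On a ball of fixed radius about $0$,
\[
\Omega=\{y>0\},\qquad y=x-P(z',s).
\]
After cutting off $P$, we may assume that it is defined everywhere, with $|\nabla^2P|\le C$ and $|\nabla P|\le\kappa_0$, where $\kappa_0$ is a small absolute constant. The level sets of $y$ are translates of one another. So pseudoconvexity gives, for $|(z',s)|$ less than a fixed constant and all $(1,0)$-vectors $X$,
\begin{equation}\label{eq:levi}
\partial\dbar y(X,\overline X)\le C|X|\,|Xy| .
\end{equation}

We need a barrier of Diederich--Forn{\ae}ss type with exponent $a=1-1/\Lambda$. Let $u=-y^ae^{-\lambda|z|^2}$. Where $y>0$ and $\lambda|z|\le1$, \eqref{eq:levi} gives
\[
|u|^{-1}\partial\dbar u(X,\overline X)\ge a(1-a)\frac{|Xy|^2}{y^2}-C|X|\frac{|Xy|}{y}+(\lambda-1)|X|^2 .
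\]
Take $\lambda=C_1\Lambda$ with $C_1$ large, $R=1/(2\lambda)$, and $D=\Omega\cap B(w,R)$. Then
\begin{equation}\label{eq:u}
dd^cu\ge c\Lambda^{-1}y^{a-2}\,dy\wedge d^cy\quad\text{on }D,\qquad|u(w)|\le\delta_0^a .
\end{equation}

The domain $D$ is hyperconvex. Let $g=g_D(\cdot,w)$ and $E=\{g<-1\}$. Since $g\ge\log(|z-w|/R)$ and $g\ge g_\Omega(\cdot,w)$, Theorem~\ref{th:blocki} gives
\begin{equation}\label{eq:E}
E\subset B(w,R/e)\cap\{y\le\delta_0L^{N_0+1}\}.
\end{equation}
By Lemma~\ref{lm:loc}, every $f\in H^2(\Omega)$ satisfies
\begin{equation}\label{eq:reduce}
|f(w)|^2\le C\Lambda^{2n+2}K(w)\int_E|f|^2\,dV .
\end{equation}
We will show that the part of $E$ where $y\ge T_0$ is negligible in this integral.

Fix $T$ with $T_0\le T\le\delta_0L^{N_0+1}$. Partition $\C^{n-2}$ into cubes of diameter $\varrho=\delta_0^2$, and fix a cube $Q$ meeting the projection of $D$. When $n=2$, the variable $z''$ and the cubes are to be ignored.

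\subsection*{The energy of the Green function on slices}
Let $W=\partial_{z_1}-(y_{z_1}/y_{z_n})\partial_{z_n}$. This field is tangent to the three-manifolds on which $z''$ and $y$ are constant, and $(z_1,s)$ are coordinates on each of them.

\begin{lemma}\label{lm:energy}
There is a nonnegative $h\in C^1_0(D)$ such that $g\ge-4\eps$ at every point of $D$ where $h\le\eps^{n/2}$, with the following property. For some $z''_0\in Q$ and $y_0\in[T,2T]$,
\[
\E:=\int_{\{z''=z_0'',\ y=y_0\}}|Wh|^2\,dA(z_1)\,ds\le C\Lambda L^{n-2}\delta_0 .
\]
\end{lemma}

\begin{proof}
Let $F=\{g\le-\eps/2\}$, a compact subset of $D$. Let $G$ be a mollification of $g_k=\max(g,-k)$, defined near $F$. By the continuity of the Monge--Amp\`ere operator, we can take $k\ge1$ large and then the mollifier small, so that
\[
g_k\le G\le g_k+\eps,\qquad\int_F|u|\,(dd^cG)^n\le C|u(w)|\le C\delta_0^a .
\]
Let $\chi$ be smooth and convex, with $\chi(t)=0$ for $t\le\eps$, $0\le\chi'\le1$, and $\chi(t)\ge t-2\eps$. Put $\phi=\chi(-G)$ on $F$ and $\phi=0$ elsewhere, and let $h=\phi^{n/2}$. If $\phi\le\eps$, then $g\ge-4\eps$.

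For $j\ge1$ we have $dd^c\phi^j\ge-j\phi^{j-1}dd^cG$ on $F$. Hence, if $v\le0$ is $C^2$ and $\Theta$ is a closed positive $(n-1,n-1)$-form with continuous coefficients,
\begin{equation}\label{eq:parts}
\int\phi^j\,dd^cv\wedge\Theta=\int v\,dd^c\phi^j\wedge\Theta\le j\int_F|v|\,\phi^{j-1}dd^cG\wedge\Theta .
\end{equation}
Take $v=\log(|z''-c_Q|^2+\varrho^2)$, where $c_Q$ is the center of $Q$. Then $-CL\le v\le0$ on $D$. We apply Stokes' theorem, then \eqref{eq:parts} $n-2$ times with $v$ and once with $u$:
\begin{align*}
\int dh\wedge d^ch\wedge dd^cu\wedge(dd^cv)^{n-2}
&\le C\int\phi^{n-1}dd^cG\wedge dd^cu\wedge(dd^cv)^{n-2}\\
&\le CL^{n-2}\int_F|u|\,(dd^cG)^n\le CL^{n-2}\delta_0^a .
\end{align*}
By \eqref{eq:u}, where $z''\in Q$ and $T\le y\le2T$ the first integrand is at least $c\Lambda^{-1}T^{a-2}\varrho^{-2(n-2)}|Wh|^2\,dV$. So the mean of $\E$ over $(z_0'',y_0)\in Q\times[T,2T]$ is at most $C\Lambda L^{n-2}\delta_0(T/\delta_0)^{1/\Lambda}$. Finally, $(T/\delta_0)^{1/\Lambda}\le e^{N_0+1}$.
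\end{proof}

\subsection*{Analytic discs}
We now work in the slice $z''=z_0''$ and omit $z_0''$ from the notation. On this slice,
\begin{equation}\label{eq:contact}
d^cy=\vartheta+P_s\,dy,\qquad\vartheta=(1+P_s^2)(ds-\alpha),\qquad\alpha=\frac{d_1^cP-P_s\,d_1P}{1+P_s^2},
\end{equation}
where $d_1$ and $d_1^c$ act in $z_1$. The coefficients of $\alpha$ are $C^1$ and are bounded together with their derivatives.

Let $\mathcal P$ be the set of pairs $(z_1,s)$ coming from points of $E$ with $z''\in Q$ and $T\le y\le2T$. Let $p=(\zeta,s_p)\in\mathcal P$ and $0<r\le r_*:=L^{-8}$. With $\mathcal H$ the conjugation operator on $L^2(b\D)$, consider Bishop's equation \cite{Bi}
\[
v=s_p+\mathcal H\big[P(\zeta+re^{i\theta},v)\big].
\]
Its right side is a contraction, so it has a unique solution $v$, which depends continuously on $r$ in $L^2$. Comparing $v$ with its rotations gives $\|v'\|_{L^2(b\D)}\le Cr$.

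Let $H$ be the holomorphic function with boundary values $P(\zeta+re^{i\theta},v)+iv$, and let $Y=y(z_1,H)$. We regard $H$ and $Y$ as functions of $z_1$, but we take derivatives and norms in the variable $\xi=(z_1-\zeta)/r\in\D$. Then $\Im H(\zeta)=s_p$, $Y=0$ on $b\D$, and $\|H'\|_{H^2}\le Cr$. The embeddings $H^2(\D)\subset L^4(\D)$ and $W^{1,2}(b\D)\subset C(b\D)$ give
\[
\|H'\|_{L^4(\D)}+\sup|H-H(\zeta)|\le Cr .
\]
In particular $\|\Delta Y\|_2\le Cr^2$. Put $m=m(p,r)=-\int_\D\Delta Y\,dA$. On the closed curve $\Gamma(\theta)=(\zeta+re^{i\theta},v(\theta))$, formula \eqref{eq:contact} gives
\begin{equation}\label{eq:flux}
\Gamma^*\vartheta=\partial_\rho Y\,d\theta,\qquad m=-\int_\Gamma\vartheta .
\end{equation}
As $r$ varies, $v$ is continuous in the uniform norm and $v'$ is weakly continuous in $L^2$. Hence $m$ is continuous in $r$.

By \eqref{eq:levi}, $\Delta Y\le C(r+|H'|)|\nabla Y|$. H\"older's inequality and \eqref{eq:BM} then give
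\[
\|(\Delta Y)_+\|_{12/11}\le Cr\|\nabla Y\|_{3/2}\le Cr\|\Delta Y\|_1 .
\]
Since $\|\Delta Y\|_1=m+2\|(\Delta Y)_+\|_1$, we obtain $\|\Delta Y\|_1\le2m$. Green's representation then gives $Y\ge-Crm$.

Put $\mu=\eps T$. Let $r(p)$ be the least $r\le r_*$ with $m(p,r)=\mu$, and let $r(p)=r_*$ if there is none. Since $m\le Cr^2$, we have $r(p)\ge\delta_0$. From now on $r=r(p)$, and we write $H_p,Y_p$ when the dependence on $p$ matters. As $m\le\mu$, the estimates \eqref{eq:BM} give
\begin{equation}\label{eq:Y}
Y\ge-Cr\mu,\qquad\int_\D|\nabla Y|\,dA\le C\mu,\qquad\int_\D e^{|Y|/(2\mu)}\,dA\le C .
\end{equation}
Moreover,
\begin{equation}\label{eq:depth}
Y\le LT\qquad\text{for }|\xi|\le1/2 .
\end{equation}
Indeed, $|\nabla Y|\le1$ for $|\xi|\le3/4$. If \eqref{eq:depth} failed, then $Y\ge LT/2$ on a disc of radius $T$, contrary to \eqref{eq:Y}.

We attach to $p$ the following subsets of $\C^n$:
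\begin{gather*}
b_p=\{|z_1-\zeta|\le r/4,\ z''\in Q,\ |s-\Im H(z_1)|\le T,\ T\le y\le2T\},\\
b_p^0=b_p\cap\{Y(z_1)\le T/2\}.
\end{gather*}
They lie in $D$, by \eqref{eq:E} and because $r_*$ and $T$ are much smaller than $R$.

\subsection*{Holonomy}
The next lemma is the main step.

\begin{lemma}\label{lm:walk}
There is a point of $b_p^0$ at which $g\ge-4\eps$.
\end{lemma}

\begin{proof}
We work on the manifold $\{z''=z_0'',\ y=y_0\}$ of Lemma~\ref{lm:energy}, with $h$ extended by zero. A curve in the $z_1$-plane is lifted to this manifold by solving $ds=\alpha$. The lifts are complex tangential, so the derivative of $h$ along the lift of a unit speed curve is at most $2|Wh|$.

\emph{Step 1: the return maps.} Write $z_1=\zeta+\rho e^{i\theta}$ and $\alpha=\alpha_1d\rho+\alpha_2d\theta$. The commutator of the lifted fields $\partial_\rho+\alpha_1\partial_s$ and $\partial_\theta+\alpha_2\partial_s$ is $k\,\partial_s$, where
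\[
k=\partial_\rho\alpha_2+\alpha_1\partial_s\alpha_2-\partial_\theta\alpha_1-\alpha_2\partial_s\alpha_1 .
\]
The value of $d\vartheta=dd^cy$ on this pair of fields is $-(1+P_s^2)k$. Hence $k\ge0$ wherever \eqref{eq:levi} holds.

Let $s=\Psi(\rho,\theta,\sigma)$ be the lift of the ray of angle $\theta$ with $\Psi(0,\theta,\sigma)=\sigma$. Then $\Psi_\sigma=e^{O(\rho)}$. In the coordinates $(\rho,\theta,\sigma)$ the lifted fields become $\partial_\rho$ and $\partial_\theta+A\partial_\sigma$, where $A=(\alpha_2-\Psi_\theta)/\Psi_\sigma$. The variational equations for $\Psi_\theta$ and $\Psi_\sigma$ give $\partial_\rho A=k/\Psi_\sigma\ge0$. With $t=\log\rho$,
\[
\int\big(|\partial_th|^2+|(\partial_\theta+A\partial_\sigma)h|^2\big)\,dt\,d\theta\,d\sigma\le C\E .
\]
By this estimate, \eqref{eq:Y} and Chebyshev's inequality, there is an angle $\theta_0$ such that
\begin{equation}\label{eq:ray}
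\int|\partial_th|^2\big|_{\theta=\theta_0}\,dt\,d\sigma\le C\E,\qquad\int_{1/4}^1|\nabla Y|_{\xi=\tau e^{i\theta_0}}\,d\tau\le C\mu .
\end{equation}
Let $h_t(\sigma)$ be the value of $h$ at $(e^t,\theta_0,\sigma)$; note that $h_0=0$. Let $\Phi_t(\sigma)$ be the $\sigma$-coordinate reached by lifting the circle $\rho=e^t$ once counterclockwise from this point. For $t,t'\le0$, with norms in $L^2(d\sigma)$,
\begin{equation}\label{eq:two}
\|h_t-h_{t'}\|^2\le C|t-t'|\,\E,\qquad\int_{-\infty}^0\|h_t\circ\Phi_t-h_t\|^2\,dt\le C\E .
\end{equation}
Each $\Phi_t$ is increasing, with $|\Phi_t(\sigma)-\sigma|+|\log\Phi_t'(\sigma)|\le Ce^t$. Since $\partial_\rho A\ge0$, the value $\Phi_t(\sigma)$ is nondecreasing in $t$ for $e^t\le r_*$ and $|\sigma-s_p|\le1/L$.

\emph{Step 2: a displaced interval.} Define $\sigma_0$ by $\Psi(r,\theta_0,\sigma_0)=v(\theta_0)$, and let $I_0=[\sigma_0,\sigma_0+\mu/2]$. Let $\Delta(\theta)$ be the difference between the lift of the circle $\rho=r$ starting at $\Gamma(\theta_0)$ and $v(\theta)$. By \eqref{eq:contact} and \eqref{eq:flux},
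\[
\Delta'=O(r)\Delta-(1+P_s^2)^{-1}\partial_\rho Y,\qquad\Delta(\theta_0)=0 .
\]
Here $\int\partial_\rho Y\,d\theta=-m$ and $\int|\partial_\rho Y|\,d\theta\le2m$, so $\Delta(\theta_0+2\pi)\ge3m/4$. If $r<r_*$, then $m=\mu$, and therefore
\begin{equation}\label{eq:displace}
\Phi_{\log r}(\inf I_0)\ge\sup I_0 .
\end{equation}

We make the same comparison along the ray $\theta=\theta_0$, between $\Psi(\rho,\theta_0,\sigma_0)$ and $\Im H$. These agree at $\rho=r$. By \eqref{eq:contact}, the value of $\vartheta$ along the curve $(z_1,\Im H(z_1))$ is $d^cY-P_s\,dY$. So \eqref{eq:ray} and Gronwall's inequality show that they differ by at most $C\mu$ at $\rho=r/4$. Also $|Y|\le C\mu$ there. Thus the points $(r/4,\theta_0,\sigma)$, $\sigma\in I_0$, belong to $b_p^0$.

\emph{Step 3: a random path to the edge of $D$.} Let $J$ be the largest integer $J\ge1$ with $\log r+2^J\le\log r_*$, and let $J=0$ if there is none. Then $2^J\le L$. Put $t_0=\log(r/4)$ and $t_{J+1}=0$. For $1\le j\le J$, use \eqref{eq:two} to choose $t_j\in[\log r+2^{j-1},\log r+2^j]$ with
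\begin{equation}\label{eq:tj}
\|h_{t_j}\circ\Phi_{t_j}-h_{t_j}\|^2\le C2^{-j}\E .
\end{equation}
We have $t_{j+1}-t_j\le C2^j$ for $j<J$, and $t_{J+1}-t_J\le C2^J\Lambda$.

Let $X_0$ be uniformly distributed on $I_0$, and let $N_j$ be uniformly distributed on $\{0,\dots,2^j-1\}$, all independent. With powers denoting iterates, put
\[
X_j=\Phi_{t_j}^{N_j}(X_{j-1}),\qquad I_j=\Phi_{t_j}^{N_j}(I_{j-1}),\qquad1\le j\le J .
\]
At most $2L$ return maps are composed. So all points stay within $CLr_*$ of $s_p$, and the compositions have derivative between $1/2$ and $2$.

We claim that $\Phi_{t_j}(\inf I_{j-1})\ge\sup I_{j-1}$. For $j=1$ this follows from \eqref{eq:displace}. If it holds for $j$, then applying $\Phi_{t_j}^{N_j}$ gives $\Phi_{t_j}(\inf I_j)\ge\sup I_j$, and $\Phi_{t_{j+1}}\ge\Phi_{t_j}$ gives it for $j+1$.

Thus, for fixed $N_1,\dots,N_{j-1}$, the $2^j$ possible intervals $I_j$ have disjoint interiors. It follows that $X_j$ has density at most $C2^{-j}/\mu$, so that
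\begin{equation}\label{eq:density}
\mathbb E|\psi(X_j)|\le C(2^j\mu)^{-1/2}\|\psi\|\qquad\text{for }\psi\in L^2(\R).
\end{equation}
By \eqref{eq:two} and \eqref{eq:density}, $\mathbb E|h_{t_j}(X_j)-h_{t_{j+1}}(X_j)|$ is at most $C(\E/\mu)^{1/2}$ for $j<J$, and at most $C(\Lambda\E/\mu)^{1/2}$ for $j=J$. Next let $\psi_j=h_{t_j}\circ\Phi_{t_j}-h_{t_j}$. By telescoping, \eqref{eq:tj} and \eqref{eq:density},
\[
\mathbb E|h_{t_j}(X_{j-1})-h_{t_j}(X_j)|\le\sum_{i<2^j}\mathbb E|\psi_j(\Phi_{t_j}^iX_{j-1})|=2^j\,\mathbb E|\psi_j(X_j)|\le C(\E/\mu)^{1/2}.
\]
Since $h_{t_{J+1}}=0$ and $J\le C\Lambda$, adding these estimates gives $\mathbb E\,h_{t_0}(X_0)\le C\Lambda(\E/\mu)^{1/2}$. By Step 2 and Lemma~\ref{lm:energy}, there is a point of $b_p^0$ where
\[
h^2\le C\Lambda^5L^{n-2}\delta_0/T\le C\Lambda^{-2n-1}\le\eps^n .
\]
At this point $g\ge-4\eps$.
\end{proof}

\subsection*{The mass of a holomorphic function on $E$}
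Let $\beta=P_s(\zeta,s_p)$. Introduce holomorphic coordinates $(\xi,\xi'',Z)$, with constant Jacobian, by
\[
z_1=\zeta+r\xi,\qquad z''=z_0''+\varrho\,\xi'',\qquad z_n=H(z_1)+\frac{TZ}{1+i\beta}.
\]
For $|\xi|<1/2$, $|\xi''|<2$ and $|Z|<L^2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
y/T=Y(z_1)/T+\Re Z+O(1/L),
\end{equation}
since $(r+TL^2)L^2+\varrho/T\le C/L$. Let $B_p$ be the part of this region that lies in $\Omega$. By \eqref{eq:depth}, $b_p\subset B_p$ and $\delta\le CL^2T$ on $B_p$. On $b_p$ we have $|\Im Z|\le2+|\Re Z|$.

\begin{lemma}\label{lm:box}
For every holomorphic function $f$ on $\Omega$,
\[
\int_{E\cap b_p}|f|^2\,dV\le CLe^{-c\Lambda^2}\int_{B_p}|f|^2\,dV .
\]
\end{lemma}

\begin{proof}
We integrate in the new coordinates and write $I=\int_{B_p}|f|^2$. By \eqref{eq:Y} and \eqref{eq:taylor}, the fixed domain
\[
\Pi=\{|\xi|<\tfrac12,\ |\xi''|<2,\ \tfrac14<\Re Z<4,\ |\Im Z|<6\}
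\]
lies in $B_p\cap D$, and $b_p^0$ lies in a fixed compact subset $\Pi_0$ of $\Pi$. Lemma~\ref{lm:walk} and \eqref{eq:skoda}, applied to $g/(4\eps)$, show that $E\cap\Pi_0$ has volume at most $Ce^{-c\Lambda^2}$. Since $|f|^2\le CI$ on $\Pi_0$, this handles $E\cap b_p^0$.

By \eqref{eq:depth}, the rest of $b_p$ lies over the sets
\[
U_k=\{|\xi|\le1/4:\ kT/2<Y\le kT\},\qquad k=1,2,4,\ldots\le2L .
\]
By \eqref{eq:Y}, $U_k$ has area at most $Ce^{-k\Lambda^2/4}$. Fix $\xi\in U_k$ and $|\xi''|\le1$. Let $N(\xi,\xi'')$ be the integral of $|f|^2$ over the $Z$-fiber of $B_p$, and put $Z'=Z+Y/T$. By \eqref{eq:taylor} and the submean inequality:
\begin{itemize}
\item $|f|^2\le CN$ on $V=\{\Re Z'>1/2,\ |Z'|<20k\}$;
\item $|f|^2\le CI$ on the disc $\{|Z-2k|\le k\}\subset V$.
\end{itemize}
For the second bound we use that the ball of radius $1/4$ about each such point, in all $n$ variables, lies in $B_p$.

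The fiber of $b_p$ lies in $\{3/4\le\Re Z'\le3,\ |Z'|\le9k\}$. At these points the harmonic measure of the disc relative to $V$ is at least $\gamma=c/k$, as one sees by dilating by $1/k$. The two-constants theorem gives $|f|^2\le CN^{1-\gamma}I^\gamma$ there; if $I>N$, this is already contained in the first bound. The fiber of $b_p$ has area at most $Ck$. By H\"older's inequality, the integral of $|f|^2$ over the part of $b_p$ above $U_k$ is at most
\[
CkI^\gamma\int_{U_k\times\{|\xi''|\le1\}}N^{1-\gamma}\le CkI\,(\operatorname{area}U_k)^\gamma\le Cke^{-c\Lambda^2}I .
\]
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (1)]
We first select a subfamily of the sets $b_p$. Divide $\mathcal P$ into classes by requiring that $r\le r(p)<1.1\,r$, where $r$ is an integer power of $1.1$, and that $\zeta$ lie in a given square of a grid of side $r/100$. At most $CL$ values of $r$ occur.

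Let $\zeta_0$ be the center of the square, let $p,p'$ be in the same class, and put $F=H_p-H_{p'}$. On the disc $|z_1-\zeta_0|<0.9r$,
\[
|\Re F|\le|Y_p|+|Y_{p'}|+\kappa_0|\Im F| .
\]
In the $L^2$-norm for normalized area on this disc, we have $\|Y_p\|+\|Y_{p'}\|\le C\mu$ by \eqref{eq:Y}, and $\|\Im F-\Im F(\zeta_0)\|\le\|\Re F\|$. Hence $\|\Re F\|\le C\mu+2\kappa_0|\Im F(\zeta_0)|$. As $\kappa_0$ is small, it follows that
\begin{equation}\label{eq:engulf}
|\Im F(z_1)-\Im F(\zeta_0)|\le C\mu+\tfrac12|\Im F(\zeta_0)|\qquad\text{for }|z_1-\zeta_0|\le0.6r .
\end{equation}

In each class choose a maximal set of points $p$ for which the numbers $\Im H_p(\zeta_0)$ are $\mu$-separated. Let $z\in E$ with $z''\in Q$ and $T\le y\le2T$, and put $p'=(z_1,s)$, so that $s=\Im H_{p'}(z_1)$. By \eqref{eq:engulf}, some chosen $p$ in the class of $p'$ satisfies $|s-\Im H_p(z_1)|\le C\mu\le T$. Hence $z\in b_p$.

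If $p,p'$ are in the same class and $B_p$ meets $B_{p'}$, then \eqref{eq:engulf} gives $|\Im F(\zeta_0)|\le CL^2T$. For each $r$, only boundedly many squares can contribute to a given point. So each point lies in at most $CL^3\Lambda^2$ of the chosen sets $B_p$, even when we also let $Q$ vary. Lemma~\ref{lm:box} and \eqref{eq:LP} now give, for $f\in H^2(\Omega)$,
\[
\int_{E\cap\{T\le y\le2T\}}|f|^2\,dV\le CL^5e^{-c\Lambda^2}\int_{\{\delta\le CL^2T\}}|f|^2\,dV\le CL^7e^{-c\Lambda^2}T\,\|f\|_{b\Omega}^2 .
\]
The factor $e^{-c\Lambda^2}=L^{-c\Lambda}$ decays faster than any power of $L$. We sum over $T=2^jT_0\le\delta_0L^{N_0+1}$, using \eqref{eq:E}, and apply \eqref{eq:LP} on $E\cap\{y<T_0\}$. The result is
\[
\int_E|f|^2\,dV\le CT_0\|f\|_{b\Omega}^2 .
\]
With \eqref{eq:reduce}, this yields $S(w)\le C\Lambda^{2n+2}T_0K(w)=C\delta_0L^{n-2}\Lambda^{4n+8}K(w)$.
\end{proof}

\section{Lower bound estimates}\label{sec:lower}

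Let $w$ be close to $b\Omega$, let $\nu$ be the inner unit normal at the nearest boundary point, and put $\delta_0=\delta(w)$ and $L=|\log\delta_0|$. By Theorem~\ref{th:integral}, the second part of Theorem~\ref{th:main} follows on integrating the next estimate in $t$.

\begin{lemma}
If $\delta_0/(2L)\le t\le\delta_0/L$, then $K(w)\le CK(w+t\nu)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to $b\Omega$, negative inside. It is $C^2$ near $b\Omega$, and $\nabla\rho(w)=-\nu$. Put $z=w+t\nu$. For $|s|\le\delta_0/2$, let $h=(t+is)\nu$ and $r=c_1t/|h|$. If $c_1$ is small and $\zeta\in\Omega\cap B(z,r)$, then
\[
\rho(\zeta+h)\le\rho(\zeta)-t+C(r+\delta_0)|h|<0,
\]
because $\delta_0^2=o(t)$. So the translate of $\Omega\cap B(z,r)$ by $h$ lies in $\Omega$. By Lemma~\ref{lm:loc},
\begin{equation}\label{eq:vertical}
K(z+h)\le K_{\Omega\cap B(z,r)}(z)\le C\,|1+is/t|^{2n+2}K(z).
\end{equation}

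Consider the subharmonic function $U(\sigma)=\log K(w+\sigma\nu)-\log K(z)$ on the closed half-disc $\{\Re\sigma\le2t,\ |\sigma-2t|\le\delta_0/2\}$. There $\delta(w+\sigma\nu)\ge\delta_0/4$, so $U\le CL$. On the diameter we have \eqref{eq:vertical}. Let $\omega(\sigma)$ be the harmonic measure of the semicircle. The maximum principle gives
\[
U(\sigma)\le C+(2n+2)\log|3-\sigma/t|+CL\,\omega(\sigma).
\]
Since $\omega(0)\le Ct/\delta_0\le C/L$, we conclude that $U(0)\le C$.
\end{proof}

\section{Sharpness of the upper bound}\label{sec:example}

We prove Theorem~\ref{th:example}. As in Xing's example \cite{Xing}, we use Hartogs domains whose defining weight is harmonic on long annuli. The new feature is the use of $m=n-1\ge2$ annuli at once. Their periods are chosen so that, after one simultaneous resonance, no other occurs for a long time.

\subsection*{A model domain}
Let $\chi$ be a smooth convex function on $\R$ with $\chi(x)=x$ for $x\ge0$ and $\chi$ constant for $x\le-1$. For large $\ell$, the function $\phi(\zeta)=\chi(\log|\zeta|+2\ell)-2\ell$ is smooth and subharmonic on $\C$, and equals $\log|\zeta|$ for $|\zeta|\ge e^{-2\ell}$. Let $0<\eta\le\ell^{-2}$, and put
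\[
\gamma=4m\log\ell,\qquad\theta_1=0,\qquad\theta_j=\ell^{-1}(\gamma/\ell)^{j-2}\quad(2\le j\le m),
\]
\[
P_{\ell,\eta}(z')=\eta\sum_{j=1}^m(1+\theta_j)\phi(z_j),\qquad D=\{z'\in\D^m,\ |z_n|<e^{-P_{\ell,\eta}(z')}\}.
\]
Let $w'=(e^{-\ell},\dots,e^{-\ell})$ and $w(y)=(w',e^{-y-P_{\ell,\eta}(w')})$.

\begin{lemma}\label{lm:model}
Let $y_0=2\eta(\gamma/\ell)^{m-1}$. Then $K_D(w(y))\ge cK_D(w(y_0))$ for $y_0\le y\le\eta$, where $c>0$ depends only on $m$ and $\chi$.
\end{lemma}

\begin{proof}
The monomials form an orthogonal basis of the Bergman space of $D$. Computing their norms in the variables $x=\log|z_j|+\ell$, we find for $y\le\eta$ that
\[
K_D(w(y))\asymp e^{2m\ell}\sum_{\tau=1}^\infty\tau e^{-2\tau y}\prod_{j=1}^m\beta\big(\tau\eta(1+\theta_j)\big),
\]
where
\[
\beta(\alpha)=\sum_{k=1}^\infty\Big(\int_{-\infty}^\ell e^{2kx-2\alpha(\chi(x+\ell)-\ell)}\,dx\Big)^{-1}.
\]
On $[-\ell,\ell]$ the integrand is $e^{2(k-\alpha)x}$, so the integral is at least $\frac\ell2e^{\ell|k-\alpha|}$. If $k=1$ and $|\alpha-1|\le3/\ell$, it is at most $C\ell$, since $\chi\ge-1$. Writing $\|\alpha\|$ for the distance from $\alpha$ to the integers, we get
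\[
\beta(\alpha)\le C\ell^{-1}e^{-\ell\|\alpha\|},\qquad\beta(\alpha)\ge c\,\ell^{-1}\quad\text{if }|\alpha-1|\le3/\ell .
\]
The terms with $|\tau\eta-1|\le1/\ell$ therefore give
\begin{equation}\label{eq:below}
K_D(w(y))\ge c\,e^{2m\ell}\ell^{-m-1}\eta^{-2}\qquad(y\le\eta).
\end{equation}

For the opposite estimate at $y_0$, write $\alpha=\tau\eta$ and $\alpha_*=1/(2\theta_m)\le\ell^{m-1}$, so that $\tau y_0=\gamma\alpha/\alpha_*$. The quantity $\Delta(\alpha)=\sum_j\|\alpha(1+\theta_j)\|$ dominates $\|\alpha\|$ and each $\|\alpha\theta_j\|$. We have
\[
K_D(w(y_0))\le Ce^{2m\ell}\ell^{-m}\eta^{-2}\cdot\eta\sum_\tau\alpha\,e^{-2\gamma\alpha/\alpha_*-\ell\Delta(\alpha)}.
\]
We split $\eta\sum_\tau$ into three ranges.
\begin{itemize}
\item If $\alpha\le\ell/2$, then $\|\alpha\theta_2\|=\alpha/\ell$, so $\ell\Delta\ge(\alpha+\ell\|\alpha\|)/2$. These terms contribute at most $C/\ell$.
\item If $\ell/2<\alpha\le\alpha_*$, then $1/(2\theta_{j-1})<\alpha\le1/(2\theta_j)$ for some $j\ge3$. Hence $\ell\Delta\ge\ell\alpha\theta_j\ge\gamma/2$, and these terms contribute at most $C\alpha_*^2e^{-\gamma/2}\le C\ell^{-2}$.
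\item The terms with $\alpha>\alpha_*$ contribute at most $C\alpha_*^2e^{-\gamma}\le C\ell^{-2}$.
\end{itemize}
Thus $K_D(w(y_0))\le Ce^{2m\ell}\ell^{-m-1}\eta^{-2}$. Comparison with \eqref{eq:below} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:example}]
For $k\ge k_0$, with $k_0$ large, let $R_k=2^{-k-2}$ and $a_k=(2^{-k},\dots,2^{-k})\in\C^m$. Choose $\ell_k\ge k$ so large that, with $\eta_k=e^{-3k\ell_k}$,
\begin{equation}\label{eq:omega}
\omega(t)\ge k^nR_k^{-2n-2}\qquad\text{for }t\le\eta_k .
\end{equation}
Put
\[
P(z')=\sum_{k\ge k_0}P_{\ell_k,\eta_k}\big((z'-a_k)/R_k\big).
\]
On compact sets, the $C^j$-norm of the $k$-th term is at most $C_je^{-3(k-j)\ell_k}\ell_k$. So $P$ is smooth and plurisubharmonic, and it is small in $C^1(\D^m)$. Let $\psi\ge0$ be a smooth convex function on $\C^m$ that vanishes on $\D^m$ and tends to infinity. Define
\[
\Omega=\{|z_n|^2e^{2P(z')}+\psi(z')<1\}.
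\]
This is a bounded domain, and the defining function is plurisubharmonic. Its differential does not vanish on $b\Omega$: the $z_n$-derivative is nonzero where $z_n\ne0$, and $d\psi\ne0$ where $\psi=1$.

Let $\Omega_k$ be the part of $\Omega$ over the polydisc $a_k+R_k\D^m$. The discs $\{|\zeta-2^{-k}|<R_k\}$ are disjoint. So on this polydisc the terms of $P$ other than the $k$-th add up to $\Re h_k$, with $h_k$ holomorphic and $\Re h_k$ uniformly bounded. The map
\[
(z',z_n)\mapsto\big((z'-a_k)/R_k,\ z_ne^{h_k(z')}\big)
\]
takes $\Omega_k$ biholomorphically onto the model domain with parameters $\ell_k,\eta_k$. Its Jacobian has modulus comparable to $R_k^{-m}$.

Let $w^k(y)$ be the preimage of $w(y)$, and let $z^k=w^k(y_0)$. The points $w^k(y)$, $y\le\eta_k$, lie on a segment that makes a small angle with the inner normal, and $\delta(w^k(y))\asymp y$. At these points Lemma~\ref{lm:loc} gives $K_\Omega\le K_{\Omega_k}\le CR_k^{-2n-2}K_\Omega$. By Theorem~\ref{th:integral} and Lemma~\ref{lm:model},
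\[
\frac{S(z^k)}{K(z^k)}\ge cR_k^{2n+2}\eta_k\ge cR_k^{2n+2}\,\delta(z^k)\Big(\frac{\ell_k}{\log\ell_k}\Big)^{n-2}.
\]
Finally, $L_k=|\log\delta(z^k)|\asymp k\ell_k$, so $\ell_k/\log\ell_k\ge cL_k/(k\log L_k)$. Also $\delta(z^k)\le\eta_k$ for large $k$. By \eqref{eq:omega}, the required inequality holds for all large $k$.
\end{proof}

\end{document}
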